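\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\newtheorem{main_theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Saturation of decay rates for passive scalars in random flows on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76F25, 37H15, 37A25, 60F10, 35R60}
\keywords{Batchelor regime, intermittency, Kraichnan model, large deviations, Lasota--Yorke inequality, passive scalar, strange eigenmode}

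\begin{document}

\begin{abstract}
We study a freely decaying passive scalar $\theta$ with diffusivity $\kappa$, stirred by a smooth homogeneous random flow on the torus. For linear flows in the whole space, Son and Balkovsky--Fouxon found that the decay rate of $\EE|\theta|^q$ saturates as $q$ grows. Balkovsky and Fouxon identified the plateau as the exponential cost $H(0)$ of a trajectory with no stretching. On the torus this local theory can fail already for the variance.

We prove that it nevertheless gives the correct plateau. For two-dimensional Kraichnan and renewing flows with non-degenerate reversible stretching, including the Pierrehumbert flow, the decay rate tends to $H(0)$ as $\kappa\to0$ and then $q\to\infty$. In every dimension, and without reversibility, we bound the rates of high moments from both sides by two stretching rates. The main step is a large deviation bound for slow mixing whose exponent does not depend on the mean-square mixing rate.
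\end{abstract}

\maketitle

\section{Introduction}

We consider the solution of the advection--diffusion equation
\begin{equation}\label{eq:ad}
	\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\qquad \theta(0)=\theta_0,
\end{equation}
on $\TT^d=(\RR/2\pi\ZZ)^d$, $d\geq2$. Here $\kappa\in[0,1]$, the field $u$ is random and divergence free, and $\theta_0\in L^2(\TT^d)$ is deterministic, non-zero and has mean zero. We are interested in the decay rates
\[
	\underline\gamma_q(\kappa)=\liminf_{t\to\infty}-\frac1t\log\EE\int_{\TT^d}|\theta(t,x)|^q\,{\rm d}x,\qquad q\geq1,
\]
and $\overline\gamma_q(\kappa)$, defined in the same way with $\limsup$. We describe them for small $\kappa$ and large $q$.

The dependence on $q$ tells whether the decay is self-similar or intermittent, and two competing descriptions have been proposed. In the first, $u$ is replaced by its linearization along a trajectory. Son \cite{Son} and Balkovsky and Fouxon \cite{BF} found that the rates then become constant for large $q$. According to \cite[Section III]{BF}, the constant is the rate of the probability that a fluid element is not stretched at all.

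In a bounded domain the linearization soon breaks down, and simulations show a persistent pattern called the strange eigenmode \cite{P}. Sukhatme and Pierrehumbert \cite{SP} reported that its statistics are self-similar, which means rates linear in $q$. Moreover, the variance may decay at a rate set by transport across the whole domain, far below the local prediction \cite{FH,SHC,HV}. This raises the question whether saturation survives on the torus and, if so, whether the plateau is a local or a global quantity.

We work with the two classes of flows considered in \cite{HV}. In a \emph{renewing flow}, the restrictions of $u$ to the intervals $[j-1,j)$, $j\in\NN$, are independent and identically distributed. Their law is invariant under spatial translations, and $u$ and each of its spatial derivatives is bounded by a constant. A \emph{Kraichnan flow} is a finite sum
\[
	u(t,x)\,{\rm d}t=\sum_i a_i\big(\cos(k_i\cdot x)\circ{\rm d}W_i+\sin(k_i\cdot x)\circ{\rm d}W_i'\big),
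	\qquad k_i\in\ZZ^d,\quad a_i\perp k_i,
\]
where $W_i,W_i'$ are independent Brownian motions. Below, a \emph{flow} is a member of either class.

Let $X_t$ be the stochastic flow of ${\rm d}X_t=u(t,X_t)\,{\rm d}t+\sqrt{2\kappa}\,{\rm d}B_t$, where $B$ is a Brownian motion independent of $u$. We set
\[
	\Phi_n^\kappa=X_n^{-1},\qquad G_n=D\Phi_n^0(0)^T\in\SL(d,\RR).
\]
Thus $G_n$ is the matrix acting on scalar gradients along a trajectory. We call the flow \emph{non-degenerate} if, for some $m$, the law of $G_m$ has a density with respect to the Haar measure which is bounded away from zero near the identity. We call it \emph{reversible} if $G_1^{-1}$ has the law of $gG_1g^{-1}$ for some fixed $g\in\SL(d,\RR)$. Both properties hold for the Pierrehumbert flow, and for every planar Kraichnan flow with two non-parallel wave vectors, see Appendix \ref{app:A}.

We need two rates, both determined by the law of $G_1$. The first is the plateau of Balkovsky and Fouxon,
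\[
	H(0)=\sup_{a>0}H(a),\qquad H(a)=\inf_{n\in\NN}-\frac1n\log\PP\big(\|G_n\|\leq e^{an}\big).
\]
The second is
\[
	\gamma_*=-\inf_{r>1}\Lambda(r),\qquad
	\Lambda(r)=\lim_{n\to\infty}\frac1n\log\sup_{|\xi|=1}\EE|G_n\xi|^{-r}.
\]
Our first theorem answers the question in the plane.

\begin{main_theorem}\label{thm:A}
Suppose that $u$ is a non-degenerate reversible flow on $\TT^2$. Then $0<H(0)<\infty$, and
\[
	\lim_{q\to\infty}\liminf_{\kappa\to0^+}\underline\gamma_q(\kappa)
	=\lim_{q\to\infty}\limsup_{\kappa\to0^+}\overline\gamma_q(\kappa)=H(0).
\]
\end{main_theorem}

Nothing is assumed about the size of the torus relative to the correlation length of $u$. Shrinking that length leaves $H(0)$ unchanged, while it makes the rate of any fixed moment as small as we please, see Example \ref{ex:global}. Hence every single moment can be controlled globally, and yet the plateau is always local. The order of the limits cannot be changed, since $\underline\gamma_q(\kappa)\geq q\kappa$.

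Theorem \ref{thm:A} follows from Proposition \ref{prop:rev}, which gives $\gamma_*\geq H(0)$, together with the next result.

\begin{main_theorem}\label{thm:B}
Suppose that $u$ is a non-degenerate flow on $\TT^d$, $d\geq2$. Then $0<\gamma_*\leq H(0)<\infty$, and the following statements hold.
\begin{enumerate}
\item[(i)] For each $\gamma<\gamma_*$ there are $q_0,\kappa_0>0$ such that $\underline\gamma_q(\kappa)\geq\gamma$ for all $q\geq q_0$ and $\kappa\in(0,\kappa_0]$.
\item[(ii)] For each $q\geq1$ we have $\limsup_{\kappa\to0^+}\overline\gamma_q(\kappa)\leq H(0)$.
\end{enumerate}
\end{main_theorem}

Theorem \ref{thm:B} combines Proposition \ref{prop:pos} with Corollaries \ref{cor:upper} and \ref{cor:lower}. For $d\geq3$ the two rates differ in general, and we do not determine the plateau. Part (i) comes from an estimate for the probability of slow mixing.

\begin{main_theorem}\label{thm:C}
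Suppose that $u$ is a non-degenerate flow on $\TT^d$, $d\geq2$. For each $\gamma<\gamma_*$ there are $a,C,\kappa_0>0$ such that for all $\theta_0$, $n\in\NN$ and $\kappa\in[0,\kappa_0]$,
\begin{equation}\label{eq:C}
	\PP\Big(\|\theta(n)\|_{H^{-1}}>e^{-an}\|\theta_0\|_{L^2}\Big)\leq Ce^{-\gamma n}.
\end{equation}
No such estimate holds with $\gamma>H(0)$. In particular, the threshold is exactly $H(0)$ for reversible flows on $\TT^2$.
\end{main_theorem}

Exponential mixing by random flows is known in many settings, also uniformly in $\kappa$, see \cite{DKK,BBPS,BCG}. Closest to our work are \cite{BFP} and \cite{DD}, where the stretching of covectors yields Lasota--Yorke inequalities in negative Sobolev spaces; see also \cite{ACF,BC}. The usual route from such results to a bound like \eqref{eq:C} is Chebyshev's inequality. It cannot give an exponent above the mean-square mixing rate, which may be arbitrarily small compared with $\gamma_*$. As far as we know, neither the optimal exponent nor the plateau has been determined before for a chaotic flow on a compact domain.

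The proof of Theorem \ref{thm:C} also starts from a Lasota--Yorke inequality, in $H^{-s}$ with $s>1/2$. It says that high frequencies contract in mean square at a rate close to $\gamma_*$, and it says nothing about low frequencies. We reach these through level sets. Indicator functions are transported to indicator functions, and they do not belong to $H^s$. Consequently, the $H^{-s}$-distance from an indicator to a slightly smaller $L^2$-ball is always carried by high frequencies, and it contracts at the full rate. This shows that a fixed fraction of the energy leaves the low frequencies, except on an event of the desired probability. We then have to exclude that the energy comes back. To do so, we follow the distances to several $L^2$-balls and choose one of them by the pigeonhole principle.

For part (ii) of Theorem \ref{thm:B}, we keep a small ball unstretched for a long but fixed time. This makes some Fourier matrix entries of the solution operator large. Homogeneity lets us multiply such entries over consecutive time intervals without cancellation.

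In Section \ref{sec:2} we study the rates $\gamma_*$ and $H(0)$. Section \ref{sec:3} contains the large deviation bound for general random measure-preserving maps. In Section \ref{sec:4} we apply it to \eqref{eq:ad} and prove the opposite bound. Appendix \ref{app:A} lists standard facts about flows and gives examples. Further comments are in Appendix \ref{app:B}.

\subsection*{Notation}
The measures on $\TT^d$ and on the unit sphere are normalized, and $e_k(x)=e^{ik\cdot x}$. We write $H^s$ for the Sobolev space of real mean-zero distributions, with $\|f\|_s^2=\sum_{k\neq0}|k|^{2s}|\hat f(k)|^2$. In particular, $\|\cdot\|_0$ is the $L^2$-norm. The closed unit ball of $H^0$ is $\calB$. Maps of $\TT^d$ are identified with their lifts to $\RR^d$.

\section{The rates $\gamma_*$ and $H(0)$}\label{sec:2}

In this section $u$ is a non-degenerate flow and $\kappa=0$. Split $[0,n]$ into $p$ consecutive intervals with integer endpoints, and let $\Psi_1,\ldots,\Psi_p$ be the inverse flow maps over them. Then $\Phi_n^0=\Psi_1\circ\cdots\circ\Psi_p$. We set
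\[
	x_j=\Psi_{j+1}\circ\cdots\circ\Psi_p(0),\qquad \tilde\Psi_j=\Psi_j(x_j+\cdot)-\Psi_j(x_j).
\]
The point $x_j$ depends only on the later maps. Hence, by homogeneity, the maps $\tilde\Psi_j$ are independent and $\tilde\Psi_j$ has the law of $\Psi_j-\Psi_j(0)$. Moreover,
\begin{equation}\label{eq:prod}
	\Phi^0_n-\Phi^0_n(0)=\tilde\Psi_1\circ\cdots\circ\tilde\Psi_p,
	\qquad G_n=D\tilde\Psi_p(0)^T\cdots D\tilde\Psi_1(0)^T.
\end{equation}
In particular, $G_n$ is a product of $n$ independent copies of $G_1$. Thus the limit defining $\Lambda$ exists by subadditivity, and $\Lambda$ is convex.

\begin{lemma}\label{lem:mean}
For each $r>0$,
\[
	\Lambda(r)\leq\limsup_{n\to\infty}\frac1n\log\int_{|\xi|=1}\EE|G_n\xi|^{-r}\,{\rm d}\xi.
\]
\end{lemma}
\begin{proof}
Let $f_n(\xi)=\EE|G_n\xi|^{-r}$ on the unit sphere, and let $\varphi$ be the density of $G_m$. Then
\[
	f_{n+m}(\xi)=\int|g\xi|^{-r}f_n\big(g\xi/|g\xi|\big)\varphi(g)\,{\rm d}g.
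\]
Given $\epsilon>0$, choose $M$ so that the integral of $\|g^{-1}\|^r\varphi(g)$ outside $\{\varphi\leq M,\ \|g\|\leq M\}$ is at most $\epsilon$. The Haar measure on $\{\|g\|\leq M\}$ is invariant under rotations, so under it $g\xi/|g\xi|$ is uniformly distributed. Therefore
\[
	\sup f_{n+m}\leq\epsilon\sup f_n+C_\epsilon\int f_n.
\]
We iterate this inequality and let $\epsilon$ tend to zero.
\end{proof}

\begin{proposition}\label{prop:pos}
We have $\gamma_*>0$ and $H(0)<\infty$.
\end{proposition}
\begin{proof}
The support of $G_1$ generates $\SL(d,\RR)$. By Furstenberg's theorem, $n^{-1}\EE\log|G_n\xi|$ converges to a positive limit uniformly on the unit sphere, see \cite[Part A, Chapter III]{BL}. Hence $\Lambda(r)<0$ for small $r>0$. Since $\int|g\xi|^{-d}\,{\rm d}\xi=1$ for $g\in\SL(d,\RR)$, Lemma \ref{lem:mean} gives $\Lambda(d)\leq0$. By convexity $\Lambda<0$ on $(0,d)$, and so $\gamma_*>0$.

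Next, let $O$ be a compact neighborhood of the identity such that $\varphi\geq c>0$ on $OO^{-1}$. By induction $\PP(G_{jm}\in O)\geq(c|O|)^j$. Thus $H(a)\leq-m^{-1}\log(c|O|)$ for all $a>0$.
\end{proof}

The following proof is a variant of the classical comparison between return probabilities and spectral radii of symmetric random walks \cite{Ke}.

\begin{proposition}\label{prop:rev}
Suppose that $d=2$ and that the flow is reversible. Then $\gamma_*\geq H(0)$.
\end{proposition}
\begin{proof}
Fix $a>0$ and a compact symmetric neighborhood $O$ of the identity. Let $G,G'$ be copies of $G_n$, and let $V,V',W$ be uniform on $O$, all independent. The density of $VGW$ is $F(x)=|O|^{-1}\PP(x\in VGO)$. Hence
\[
	\int F^2=|O|^{-2}\,\EE\big|VGO\cap V'G'O\big|
	\leq|O|^{-1}\PP\big((G')^{-1}(V')^{-1}VG\in O^2\big).
\]
By reversibility we may replace $(G')^{-1}$ by $gG'g^{-1}$. The matrix $g^{-1}(V')^{-1}V$ has a bounded density with compact support. As $\SL(2,\RR)$ is connected, this density is dominated by a multiple of the density of $G_{m'}$, for some multiple $m'$ of $m$. Therefore, for large $n$,
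\[
	\int F^2\leq C\,\PP\big(\|G_{2n+m'}\|\leq C\big)\leq Ce^{-2nH(a)}.
\]
The set $\{\|x\|\leq R\}\subset\SL(2,\RR)$ has Haar measure at most $CR^2$. By the Cauchy--Schwarz inequality,
\[
	\PP(\|G_n\|\leq R)\leq\int_{\|x\|\leq CR}F\leq CRe^{-nH(a)},\qquad R\geq1.
\]
Consequently $\EE\|G_n\|^{-p}\leq C_pe^{-pnH(a)}$ for $p\in(0,1)$. Finally, for $r\in(1,2)$ and $\sigma=\|G_n\|$,
\[
	\int|G_n\xi|^{-r}\,{\rm d}\xi
	=\frac1{2\pi}\int_0^{2\pi}\big(\sigma^2\sin^2\alpha+\sigma^{-2}\cos^2\alpha\big)^{-r/2}\,{\rm d}\alpha\leq C_r\sigma^{r-2}.
\]
Lemma \ref{lem:mean} now gives $\Lambda(r)\leq-(2-r)H(a)$. It remains to let $r\to1^+$ and $a\to0^+$.
\end{proof}

\section{Slow mixing for random measure-preserving maps}\label{sec:3}

This section uses neither smoothness nor homogeneity. Let $(\omega_j)$ and $(\beta_j)$ be two independent i.i.d.\ sequences. Let $U_j=U(\omega_j,\beta_j)$ be the operator of composition with a measure-preserving bijection of $\TT^d$, and let $S_j=\EE_\beta U_j$ be its average over $\beta_j$. We write $U^{(n)}=U_n\cdots U_1$ and $S^{(n)}=S_n\cdots S_1=\EE_\beta U^{(n)}$. All these operators map $\calB$ into itself.

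We assume that there are $s>1/2$, $\vartheta\in(0,1)$ and $C_0,K\geq1$ such that for $h\in H^0$,
\begin{equation}\label{eq:LY}
	\EE\|U_1h\|_{-s}^2\leq
	\begin{cases}
		C_0\|h\|_{-s}^2&\text{always},\\
		\vartheta\|h\|_{-s}^2&\text{if }\|h\|_{-s}\geq K\|h\|_{-2s}.
	\end{cases}
\end{equation}
By Jensen's inequality, \eqref{eq:LY} also holds for $S_1$. Our goal is the following theorem.

\begin{theorem}\label{thm:abs}
Assume \eqref{eq:LY}. For each $\eta>0$ there are $a,C>0$, depending only on $\eta,d,s,\vartheta,C_0$ and $K$, such that for all $\rho\in\calB$ and $n\in\NN$,
\[
	\PP\big(\|S^{(n)}\rho\|_{-s}>e^{-an}\big)\leq C(\vartheta e^{\eta})^n.
\]
\end{theorem}

The constants in the auxiliary results below depend only on the same parameters.

\subsection{Distances to $L^2$-balls}
The set $\calF=\{\psi\in\calB:\|\psi\|_s\leq K\}$ is compact in $H^0$. For $\rho\in H^0$ and $v>0$ we define
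\[
	Q(\rho)=\max_{\psi\in\calF}\sprod{\rho}{\psi},\qquad
	D_v(\rho)=\min_{f\in v\calB}\|\rho-f\|_{-s}.
\]
The functional $Q$ measures the low-frequency part of $\rho$. It is sublinear, and $Q(\rho)\leq\min\{\|\rho\|_0,K\|\rho\|_{-s}\}$. Hence
\begin{equation}\label{eq:QD}
	Q(\rho)\leq v+KD_v(\rho).
\end{equation}

\begin{lemma}\label{lem:D}
Let $T$ be either $U_1$ or $S_1$. Then $\EE D_v(T\rho)^2\leq C_0D_v(\rho)^2$. If $Q(\rho)<v$, then $\EE D_v(T\rho)^2\leq\vartheta D_v(\rho)^2$.
\end{lemma}
\begin{proof}
We may assume that $\|\rho\|_0>v$. Let $f$ be the minimizer, and let $h=\rho-f$. Since $Tf\in v\calB$, we have $D_v(T\rho)\leq\|Th\|_{-s}$, which gives the first claim.

The minimizer is given by $\hat f(k)=\hat\rho(k)/(1+\mu|k|^{2s})$, where $\mu>0$ is such that $\|f\|_0=v$. Thus $\hat h(k)=\mu|k|^{2s}\hat f(k)$, and so
\[
	\frac{\|h\|_{-s}}{\|h\|_{-2s}}=\frac{\|f\|_s}{v},\qquad \sprod{\rho}{f}\geq v^2.
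\]
If $\|f\|_s\leq Kv$, then $f/v\in\calF$ and $Q(\rho)\geq v$. Hence, if $Q(\rho)<v$, the second case of \eqref{eq:LY} applies to $h$.
\end{proof}

\subsection{Level sets}
For a set $E\subset\TT^d$ with $0<|E|<1$, let
\[
	\chi_E=\frac{\mathbf 1_E-|E|}{\sqrt{|E|(1-|E|)}}.
\]
It is a unit vector in $H^0$. For $b\in(0,1/2)$ we put $\mathcal I_b=\{\chi_E:b\leq|E|\leq1-b\}$.

\begin{lemma}\label{lem:ind}
For each $b\in(0,1/2)$ there is $v\in(0,1)$ such that $\EE D_v(U^{(n)}\chi)^2\leq\vartheta^n$ for all $\chi\in\mathcal I_b$ and $n\geq0$.
\end{lemma}
\begin{proof}
We first recall why $\mathcal I_b\cap H^s=\emptyset$, cf.\ \cite{Br}. Let $w(y)=|E\triangle(E+y)|$. If $\chi_E\in H^s$, then $w(y)\leq C|y|^{\min\{2s,2\}}$. Since $w(y)\leq jw(y/j)$ for all $j\in\NN$ and $2s>1$, we get $w\equiv0$. This is impossible when $0<|E|<1$.

The set $\mathcal I_b$ is closed in $H^0$, so it lies at a positive distance from $\calF$. Because $\|\chi-\psi\|_0^2\leq2-2\sprod{\chi}{\psi}$ for $\psi\in\calF$, there is $v\in(0,1)$ such that $Q<v$ on $\mathcal I_b$. Each $U_j$ maps $\mathcal I_b$ into itself. Hence the second claim of Lemma \ref{lem:D} applies at every step, and $D_v(\chi)\leq1$.
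\end{proof}

\begin{proposition}\label{prop:loss}
There are $\delta\in(0,1/4)$ and $C_1\geq1$ such that for all $\rho\in\calB$ and $n\geq0$,
\[
	\PP\big(Q(S^{(n)}\rho)\geq1-4\delta\big)\leq C_1\vartheta^n.
\]
\end{proposition}
\begin{proof}
Fix $\psi$ in the compact set $\calF_1=\{\psi\in\calF:\|\psi\|_0=1\}$. As $\psi$ is not constant, there are $c\in\RR$ and $b\in(0,1/2)$ such that $|\{\psi=c\}|=0$ and $b<|\{\psi>c\}|<1-b$. Let $v$ be given by Lemma \ref{lem:ind}, and choose a trigonometric polynomial $w\in\calB$ with $\sprod{\chi_{\{\psi>c\}}}{w}>(1+v)/2$.

The map $f\mapsto\mathbf 1_{\{f>c\}}$ is $L^2$-continuous at $\psi$. Hence $\psi$ has an open neighborhood $\mathcal O$ in $H^0$ such that every $f\in\mathcal O$ satisfies $\chi_{\{f>c\}}\in\mathcal I_b$ and
\[
	D_v(\chi_{\{f>c\}})\geq\frac{\sprod{\chi_{\{f>c\}}}{w}-v}{\|w\|_s}\geq\frac{1-v}{2\|w\|_s}.
\]
The functions $U^{(n)}\rho$ and $\rho$ are equimeasurable. So the event $\{U^{(n)}\rho\in\mathcal O\}$ is empty unless $b\leq|\{\rho>c\}|\leq1-b$. In the latter case $\chi_{\{U^{(n)}\rho>c\}}=U^{(n)}\chi_{\{\rho>c\}}$, and Lemma \ref{lem:ind} gives
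\[
	\PP\big(U^{(n)}\rho\in\mathcal O\big)\leq\frac{4\|w\|_s^2}{(1-v)^2}\,\vartheta^n.
\]

We cover $\calF_1$ by finitely many such neighborhoods. If $f_i\in\calB$ and $Q(f_i)\to1$, then a subsequence of $(f_i)$ converges to an element of $\calF_1$. Hence, for some $\delta\in(0,1/4)$, these neighborhoods also cover $\{f\in\calB:Q(f)\geq1-8\delta\}$. It follows that
\[
	\PP\big(Q(U^{(n)}\rho)\geq1-8\delta\big)\leq C\vartheta^n.
\]
Finally, $1-Q$ is concave and non-negative on $\calB$, so $\EE_\beta[1-Q(U^{(n)}\rho)]\leq1-Q(S^{(n)}\rho)$. If the right-hand side is at most $4\delta$, then by Markov's inequality $Q(U^{(n)}\rho)\geq1-8\delta$ with $\beta$-probability at least $1/2$. This completes the proof.
\end{proof}

\subsection{Return of the energy}
For $\tau\geq1$ we use Peetre's $K$-functional
\[
	N(\rho)=\min\big\{\|f\|_0+\tau\|h\|_{-s}:\rho=f+h\big\}.
\]
It is a norm on $H^0$, and
\begin{equation}\label{eq:N}
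	\|\rho\|_{-s}\leq N(\rho)\leq\|\rho\|_0,\qquad N(\rho)\leq v+\tau D_v(\rho).
\end{equation}
From now on $\rho_j=S^{(j)}\rho$, and $\delta$ is the constant of Proposition \ref{prop:loss}.

\begin{proposition}\label{prop:band}
For each $\eta>0$ there are $\tau,C_2\geq1$ such that for all $\rho\in H^0$ and $n\geq0$,
\[
	\PP\Big(\max_{0\leq j\leq n}N(\rho_j)\leq1,\ N(\rho_n)\geq1-\delta\Big)\leq C_2(\vartheta e^\eta)^n.
\]
\end{proposition}
\begin{proof}
Let $\Gamma=C_0/\vartheta$. We fix the parameters in the following order. First we take $L\in\NN$ with $\Gamma^{3/L}\leq e^{\eta/2}$, and set $C_3=\max\{2C_1,(LK/\delta)^2\}$. Then we take $\ell\in\NN$ with $((\ell+2)C_3)^{1/\ell}\leq e^{\eta/2}$. Lastly we set $\tau=K\delta^{-1}\Gamma^{L\ell/2}$.

Suppose that $N(\rho)\leq1$, and write $\rho=f+h$ with $f\in\calB$ and $\|h\|_{-s}\leq1/\tau$. Then $Q(\rho_j)\leq Q(S^{(j)}f)+K\|S^{(j)}h\|_{-s}$. By Proposition \ref{prop:loss}, \eqref{eq:LY} and Chebyshev's inequality,
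\begin{equation}\label{eq:short}
	\PP\big(Q(\rho_j)\geq1-3\delta\big)\leq C_1\vartheta^j+\Big(\frac{K}{\delta\tau}\Big)^2C_0^j\leq C_3\vartheta^j,
	\qquad 0\leq j\leq L\ell.
\end{equation}

We now split $\{0,\ldots,n-1\}$ into $M\leq n/\ell+1$ consecutive blocks of length at most $\ell$. Consider the levels $v=1-3\delta+i\delta/L$, $0\leq i<L$. Given a level $v$, we call a block \emph{low}, \emph{critical} or \emph{high} if the maximum of $Q(\rho_j)$ over it lies in $[0,v)$, $[v,v+\delta/L)$ or $[v+\delta/L,\infty)$, respectively. A block is critical for at most one level. Hence some level has at most $M/L$ critical blocks.

A \emph{record} consists of such a level $v$, the types of all blocks, and one marked time $j$ with $Q(\rho_j)\geq v+\delta/L$ in each high block. Every realization has a record, and there are at most $L(\ell+2)^M$ possible records.

Fix a record with marked times $j_1<\cdots<j_p$, and put $j_0=0$, $j_{p+1}=n$ and $m_i=j_{i+1}-j_i$. For each $i$ we condition on the past up to time $j_i$, assuming that $N(\rho_{j_i})\leq1$. Let $\pi_i$ be the conditional probability that the conditions imposed on $[j_i,j_{i+1}]$ by the record, and by the event in the statement, are satisfied.

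If $i<p$ and $m_i\leq L\ell$, then $\pi_i\leq C_3\vartheta^{m_i}$ by \eqref{eq:short}. For the remaining $i$, let $w_i$ be the number of times in $[j_i,j_{i+1})$ which do not belong to low blocks. Let $A_i$ be the event that $Q(\rho_j)<v$ at all other times of this interval. Since $D_v(\rho_{j_i})\leq1$, repeated use of Lemma \ref{lem:D} shows that the conditional expectation of $\mathbf 1_{A_i}D_v(\rho_{j_{i+1}})^2$ is at most $\vartheta^{m_i}\Gamma^{w_i}$. At a marked time $D_v\geq\delta/(LK)$ by \eqref{eq:QD}. At time $n$ we have $D_v\geq\delta/\tau$ by \eqref{eq:N}, because $v<1-2\delta$. Therefore
\[
	\pi_i\leq C_3\vartheta^{m_i}\Gamma^{w_i}\quad\text{if } i<p,
	\qquad\text{and}\qquad
	\pi_p\leq(\tau/\delta)^2\vartheta^{m_p}\Gamma^{w_p}.
\]
There are at most $n/(L\ell)+1$ of these remaining intervals, and each of them meets at most two high blocks. Hence
\[
	\sum_iw_i\leq2\ell\Big(\frac n{L\ell}+1\Big)+\frac{\ell M}L\leq\frac{3n}L+3\ell.
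\]
Multiplying the bounds on $\pi_i$ and summing over the records, we see that the probability in the statement is at most
\[
	L(\tau/\delta)^2\big((\ell+2)C_3\big)^{n/\ell+1}\Gamma^{3n/L+3\ell}\vartheta^n\leq C_2(\vartheta e^\eta)^n. \qedhere
\]
\end{proof}

The last step selects times according to future maxima, as in the Pliss lemma of smooth ergodic theory.

\begin{proof}[Proof of Theorem \ref{thm:abs}]
We may assume that $\vartheta e^\eta<1$. We apply Proposition \ref{prop:band} with $\eta/2$. Let $\lambda=1-\delta$ and $J=\lceil\alpha n\rceil$, where $\alpha>0$ is chosen below, and put $a=\alpha\log(1/\lambda)$.

Suppose that $\|\rho_n\|_{-s}>e^{-an}$. By \eqref{eq:N} we have $N(\rho_n)>\lambda^J$, and $N(\rho_j)\leq1$ for all $j$. Hence the inequalities
\[
	\lambda^{i(j)+1}<\max_{j\leq j'\leq n}N(\rho_{j'})\leq\lambda^{i(j)}
\]
define a non-decreasing map $i\colon\{0,\ldots,n\}\to\{0,\ldots,J-1\}$. There are $\binom{n+J}{J-1}$ such maps. On a maximal interval where the map takes a value $i$, we have $N(\rho_j)\leq\lambda^i$ throughout, and $N(\rho_j)>\lambda^{i+1}$ at the right endpoint. We apply Proposition \ref{prop:band} to $\lambda^{-i}\rho_j$ on each of these intervals, of which there are at most $J$. By the Markov property,
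\[
	\PP\big(\|\rho_n\|_{-s}>e^{-an}\big)\leq\binom{n+J}{J-1}C_2^J\big(\vartheta e^{\eta/2}\big)^{n+1-J}.
\]
If $\alpha$ is small enough, the right-hand side is at most $C(\vartheta e^\eta)^n$.
\end{proof}

\section{Decay of the moments}\label{sec:4}

Throughout this section $u$ is a non-degenerate flow. We write $\mathsf U_n^\kappa f=f\circ\Phi_n^\kappa$ and $\mathsf S_n^\kappa=\EE_B\mathsf U_n^\kappa$, so that $\theta(n)=\mathsf S_n^\kappa\theta_0$. The facts (F1)--(F3) are listed in Appendix \ref{app:A}.

\subsection{The Lasota--Yorke inequality}
Inequalities of this type are proved in \cite{BFP,DD} by pseudodifferential calculus. We need the sharp rate, uniformly in $\kappa$, and homogeneity permits a direct argument.

\begin{lemma}\label{lem:LY}
For each $\gamma\in(0,\gamma_*)$ there are $s>1/2$, $n_0\in\NN$ and $C_0,K,\kappa_0>0$ such that $\mathsf U_{n_0}^\kappa$ satisfies \eqref{eq:LY} with $\vartheta=e^{-\gamma n_0}$, for all $\kappa\in[0,\kappa_0]$.
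\end{lemma}
\begin{proof}
Choose $s>1/2$, $n_0$ and $\vartheta_1$ such that $\sup_{|\xi|=1}\EE|G_{n_0}\xi|^{-2s}<\vartheta_1<\vartheta$. Write $U=\mathsf U_{n_0}^\kappa$ and $\Phi=\Phi_{n_0}^\kappa$. The law of $U$ is invariant under conjugation by translations. Averaging over them gives
\begin{equation}\label{eq:diag}
	\EE\|Uh\|_{-s}^2=\sum_{k\neq0}|\hat h(k)|^2\,\EE\|Ue_k\|_{-s}^2.
\end{equation}
Consider the probability measures $\nu_k=\sum_{l\neq0}\EE|\sprod{Ue_k}{e_l}|^2\delta_{l/|k|}$ on $\RR^d$. For every $j>0$,
\[
	\int|z|^{-2j}\,\nu_k({\rm d}z)=|k|^{2j}\,\EE\|Ue_k\|_{-j}^2.
\]
If $j>s$ is an integer, this is bounded uniformly in $k$ and $\kappa$. Indeed, the adjoint of $U$ is composition with $X_{n_0}$, whose norm on $H^j$ has bounded moments by (F1). By Jensen's inequality, $\EE\|Ue_k\|_{-s}^2\leq C_0|k|^{-2s}$.

By Parseval's identity and homogeneity, the characteristic function of $\nu_k$ is
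\[
	y\mapsto\EE\exp\big\{ik\cdot\big(\Phi(y/|k|)-\Phi(0)\big)\big\}.
\]
If $|k|\to\infty$, $k/|k|\to\xi$ and $\kappa\to0$, then by (F2) it tends to $\EE e^{iy\cdot G_{n_0}\xi}$. Together with the bound for $j>s$, this gives $\int|z|^{-2s}\nu_k({\rm d}z)\to\EE|G_{n_0}\xi|^{-2s}$. Hence there are $R$ and $\kappa_0$ such that $\EE\|Ue_k\|_{-s}^2\leq\vartheta_1|k|^{-2s}$ whenever $|k|>R$ and $\kappa\leq\kappa_0$. By \eqref{eq:diag},
\[
	\EE\|Uh\|_{-s}^2\leq\vartheta_1\|h\|_{-s}^2+C_0R^{2s}\|h\|_{-2s}^2,
\]
and it suffices to take $K$ large.
\end{proof}

\subsection{Upper bounds for the moments}

\begin{corollary}\label{cor:upper}
Let $\gamma\in(0,\gamma_*)$. Then \eqref{eq:C} holds for some $a,C,\kappa_0>0$. Moreover, $\underline\gamma_q(\kappa)\geq\gamma$ for all $q\geq2\gamma/a$ and $\kappa\in(0,\kappa_0]$.
\end{corollary}
\begin{proof}
We may assume that $\|\theta_0\|_0=1$. Write $n=i+pn_0$ with $0\leq i<n_0$. By Lemma \ref{lem:LY}, Theorem \ref{thm:abs} applies to the operators over consecutive intervals of length $n_0$ starting at time $i$. These operators are independent of $\theta(i)\in\calB$. Since $\|f\|_{-1}\leq\|f\|_{-s}^{\min\{1,1/s\}}$ on $\calB$, we obtain \eqref{eq:C} with the exponent $\gamma-\eta/n_0$. As $\gamma<\gamma_*$ and $\eta>0$ are arbitrary, the first claim follows.

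Let $\kappa\in(0,\kappa_0]$. By the energy identity there is $t\in[n,n+1]$ with $\|\theta(t)\|_1\leq\kappa^{-1/2}$. By duality, $\|\theta(t)\|_{-1}\leq Y\|\theta(n)\|_{-1}$, where $Y$ is the $B$-average of the largest Lipschitz constant of the flow maps from time $n$ to times in $[n,n+1]$. The variable $Y$ is independent of $\theta(n)$, and it has all moments by (F1). Using (F3) we get
\[
	\|\theta(n+2)\|_{L^\infty}^2\leq C_\kappa\|\theta(t)\|_0^2
	\leq C_\kappa\|\theta(t)\|_1\|\theta(t)\|_{-1}\leq C_\kappa'Y\|\theta(n)\|_{-1}.
\]
Since $\|\theta(n)\|_{-1}\leq1$, the estimate \eqref{eq:C} gives
\[
	\EE\|\theta(n+2)\|_{L^\infty}^q\leq C_{\kappa,q}\big(e^{-aqn/2}+e^{-\gamma n}\big).
\]
The maximum principle takes care of non-integer times.
\end{proof}

\subsection{Lower bounds for the moments}
For $R\geq1$ we set $Z_R=\{k\in\ZZ^d:0<|k|\leq R\}$.

\begin{lemma}\label{lem:entry}
Let $q\geq1$ and $\gamma>H(0)$. There are arbitrarily large $R$ and $n$ with the following property: for each $k\in Z_R$ there is $l\in Z_R$ such that
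\[
	\EE\big|\sprod{\mathsf U_n^0e_k}{e_l}\big|^q>e^{-\gamma n}.
\]
\end{lemma}
\begin{proof}
By non-degeneracy there are $c\in(0,1)$ and $M_1\geq1$ such that for every $\xi\in\RR^d$,
\begin{equation}\label{eq:steer}
	\PP\big(|G_m\xi|\leq e^{-c}|\xi|,\ \|D\Phi_m^0\|_{L^\infty}+\|D^2\Phi_m^0\|_{L^\infty}\leq M_1\big)\geq c.
\end{equation}
Fix $a>0$. Since $H(a)\leq H(0)$, there are $n_1\in\NN$ and $M_2\geq M_1$ such that
\begin{equation}\label{eq:trap}
	\PP\big(\|G_{n_1}\|\leq e^{an_1},\ \|D^2\Phi_{n_1}^0\|_{L^\infty}\leq M_2\big)\geq e^{-(H(0)+a)n_1}.
\end{equation}
For large $j\in\NN$ we set $T=jn_1$, $j'=\lceil(aT+1)/c\rceil$ and $n=T+mj'$. We also put
\[
	b=2+c^{-1}\log M_1,\qquad R=e^{9baT},\qquad r=R^{-2/3}.
\]
Note that $b$ and $c$ do not depend on $a$.

Fix $k\in Z_R$. We use \eqref{eq:prod} with $j$ intervals of length $n_1$, followed by $j'$ intervals of length $m$. Let $\mathcal E$ be the event that each of the first $j$ maps $\tilde\Psi_i$ satisfies the conditions in \eqref{eq:trap}, and each of the others satisfies those in \eqref{eq:steer}, with $\xi$ being the image of $k$ under the preceding matrices. Then
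\[
	\PP(\mathcal E)\geq e^{-(H(0)+a)T}c^{j'},
\]
and on $\mathcal E$ the vector $\zeta=G_nk$ satisfies $|\zeta|\leq R/2$.

We now work on $\mathcal E$. There is $r_0>0$, independent of $T$, such that the first $j$ maps are $e^{2an_1}$-Lipschitz on $\{|x|\leq r_0\}$. All the maps fix the origin. Let $A=e^{2aT}M_1^{j'}\leq Ce^{baT}$. By the chain rule, $\|D^2\Phi_n^0(x)\|\leq(j+j')M_2A^2$ for $|x|\leq r_0/A$. For large $T$ we have $r\leq r_0/A$, and hence
\[
	\big|k\cdot\big(\Phi_n^0(x)-\Phi_n^0(0)\big)-\zeta\cdot x\big|\leq(j+j')M_2A^2Rr^2\leq CTe^{-baT},\qquad|x|\leq r.
\]
Let $\psi(x)=r^{-d}\chi(x/r)e^{i\zeta\cdot x}$, where $\chi\geq0$ is a fixed smooth function supported in the unit ball, normalized so that $\int_{\TT^d}|\psi|=1$. For large $T$ we obtain $|\sprod{\mathsf U_n^0e_k}{\psi}|\geq3/4$. Moreover $|\hat\psi|\leq1$, and
\[
	\sum_{|l|>R}|\hat\psi(l)|\leq C\sum_{|l|>R}(r|l|)^{-6d}\leq CR^{-d}.
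\]
The function $\mathsf U_n^0e_k$ has modulus one and mean zero. So, by Parseval's identity, for large $T$,
\[
	\sum_{l\in Z_R}\big|\sprod{\mathsf U_n^0e_k}{e_l}\big|\geq\frac12\qquad\text{on }\mathcal E.
\]
By Minkowski's inequality there is $l\in Z_R$ such that
\[
	\EE\big|\sprod{\mathsf U_n^0e_k}{e_l}\big|^q\geq2^{-q}(3R)^{-dq}\,\PP(\mathcal E)\geq e^{-(H(0)+C'a)T-C'},
\]
where $C'$ does not depend on $a$, $T$ or $k$. Since $n\geq T$, it remains to take $a$ small and then $T$ large.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $q\geq1$, $\gamma>H(0)$ and $k_0\in\ZZ^d\setminus\{0\}$. There are $n$, $R$, $\kappa_1>0$ and a sequence $(k_p)$ in $Z_R$ such that for all $p\in\NN$ and $\kappa\in[0,\kappa_1]$,
\[
	\EE\big|\sprod{\theta(pn)}{e_{k_p}}\big|^q\geq|\hat\theta_0(k_0)|^qe^{-\gamma pn}.
\]
\end{theorem}
\begin{proof}
Take $n$ and $R\geq|k_0|$ from Lemma \ref{lem:entry}. Let $k_j$ be the mode which the lemma assigns to $k_{j-1}$. The set $Z_R$ is finite, so by (F2) there is $\kappa_1>0$ such that
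\[
	\EE\big|\sprod{\mathsf S_n^\kappa e_{k_{j-1}}}{e_{k_j}}\big|^q\geq e^{-\gamma n},
	\qquad j\in\NN,\ \kappa\in[0,\kappa_1].
\]
We have $\theta(pn)=V_p\cdots V_1\theta_0$, where the $V_j$ are independent copies of $\mathsf S_n^\kappa$. Let $T_yf=f(\cdot+y)$, and set
\[
	F(y_1,\ldots,y_p)=\big\langle(T_{y_p}V_pT_{-y_p})\cdots(T_{y_1}V_1T_{-y_1})\theta_0,\,e_{k_p}\big\rangle.
\]
By homogeneity, each value of $F$ has the law of $\sprod{\theta(pn)}{e_{k_p}}$. Since
\[
	T_yV_jT_{-y}e_k=\sum_le^{i(l-k)\cdot y}\sprod{V_je_k}{e_l}e_l,
\]
the Fourier coefficient of $F$ at $(k_1-k_0,\ldots,k_p-k_{p-1})$ equals
\[
	\hat\theta_0(k_0)\prod_{j=1}^p\sprod{V_je_{k_{j-1}}}{e_{k_j}}.
\]
Its modulus is at most $\|F\|_{L^q}$. We raise this to the power $q$, take expectations and use independence.
\end{proof}

\begin{corollary}\label{cor:lower}
For each $q\geq1$ we have $\limsup_{\kappa\to0^+}\overline\gamma_q(\kappa)\leq H(0)$. If \eqref{eq:C} holds for $\kappa=0$ and all $n$, then $\gamma\leq H(0)$. In particular, $\gamma_*\leq H(0)$.
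\end{corollary}
\begin{proof}
We apply Theorem \ref{thm:lower} with $k_0$ such that $\hat\theta_0(k_0)\neq0$. The norm $\|\theta(t)\|_{L^q}$ is non-increasing in $t$ and dominates every Fourier coefficient. This gives the first claim. Next, \eqref{eq:C} implies that $\EE\|\theta(n)\|_{-1}^q\leq Ce^{-\gamma n}$ for $q\geq\gamma/a$. Since $|\hat f(k)|\leq R\|f\|_{-1}$ for $k\in Z_R$, we get $\gamma\leq H(0)$. The last claim follows from Corollary \ref{cor:upper}.
\end{proof}

This completes the proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

\appendix

\section{Renewing and Kraichnan flows}\label{app:A}

For both classes, $X_t$ is a smooth volume-preserving diffeomorphism, and the solution of \eqref{eq:ad} is $\theta(t)=\EE_B[\theta_0\circ X_t^{-1}]$, see \cite[Chapters 4 and 6]{Ku}. We use the following standard facts.
\begin{enumerate}
\item[(F1)] For all $j,n,p\in\NN$ we have $\sup_{\kappa\leq1}\EE\sup_{t\leq n}\|D^jX_t\|_{L^\infty}^p<\infty$, and the same holds for $X_t^{-1}$.
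\item[(F2)] For each $n$, the map $\Phi_n^\kappa$ tends to $\Phi_n^0$ in $C^1$, in probability, as $\kappa\to0$.
\item[(F3)] For $\kappa>0$, almost surely $\frac{\rm d}{{\rm d}t}\|\theta\|_0^2=-2\kappa\|\theta\|_1^2$, and $\|\theta(n+1)\|_{L^\infty}\leq C_\kappa\|\theta(n)\|_0$ with a deterministic constant $C_\kappa$.
\end{enumerate}
For renewing flows, (F1) and (F2) follow from Gronwall's lemma. For Kraichnan flows they follow from \cite[Section 4.6]{Ku}, with $\sqrt\kappa$ treated as an additional coordinate. The bounds pass to the inverse because $\det DX_t=1$. The inequality in (F3) is Nash's estimate \cite{Na}. Its proof uses only the energy identity and the $L^1$-contraction for the adjoint equation, which is of the same form.

\begin{example}
The Pierrehumbert flow \cite{P} with amplitude $\alpha>0$ equals $(\alpha\sin(x_2+\zeta),0)$ on the first half of each unit interval, and $(0,\alpha\sin(x_1+\zeta'))$ on the second half. All phases are independent and uniform. Then $G_1$ is the product of an upper and a lower unipotent matrix whose off-diagonal entries are independent, with the same symmetric arcsine law. Hence $G_1^T$ has the law of $G_1$. If $J$ is the rotation by $\pi/2$, then $G_1^{-1}=JG_1^TJ^{-1}$, so the flow is reversible.

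The matrix $G_2$ is a polynomial function of four independent arcsine variables. At $(t,0,-t,0)$ with small $t\neq0$, this function takes the value $I$ and is a submersion. Thus its critical set is null, and $G_2$ has a density which is bounded away from zero near $I$.
\end{example}

\begin{example}
For a Kraichnan flow with $\kappa=0$, the derivative $Y_t=DX_t(x)$ solves
\[
	{\rm d}Y_t=\sum_i(a_ik_i^T)Y_t\circ{\rm d}\tilde W_i,
\]
where $\tilde W_i=\int\cos(k_i\cdot X_t)\,{\rm d}W_i'-\int\sin(k_i\cdot X_t)\,{\rm d}W_i$ are independent Brownian motions. This is a symmetric diffusion on $\SL(d,\RR)$. By homogeneity and volume preservation, $G_1$ has the law of $(Y_1^{-1})^T$, so the flow is reversible. If the matrices $a_ik_i^T$ generate the Lie algebra $\mathfrak{sl}(d,\RR)$, then $Y_1$ has a smooth positive density \cite{VSC}, and the flow is non-degenerate. For $d=2$ it suffices that two modes with $a_i\neq0$ have non-parallel wave vectors.
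\end{example}

\begin{example}\label{ex:global}
Given a flow $u$ and $M\in\NN$, consider the flow $M^{-1}u(t,Mx)$. The law of $G_n$ does not depend on $M$, and neither do $\gamma_*$ and $H(0)$. On the other hand, by homogeneity,
\[
	\EE\sprod{\theta(n)}{e_k}=\big(\EE e^{ik\cdot\Phi_1^\kappa(0)}\big)^n\hat\theta_0(k),
	\qquad\text{and}\qquad \EE|\Phi_1^\kappa(0)|^2\leq C(M^{-2}+\kappa).
\]
Choosing $k$ with $\hat\theta_0(k)\neq0$, we get $\overline\gamma_q(\kappa)\leq Cq|k|^2(M^{-2}+\kappa)$ for large $M$ and small $\kappa$. Thus the limit in $q$ in Theorem \ref{thm:A} cannot be replaced by any order that depends only on the law of $G_1$.
\end{example}

\section{Further comments}\label{app:B}

\subsection{Related literature}
The Lagrangian theory for the variance goes back to \cite{AFOG}, and \cite{FGV} is a survey. Haynes and Vanneste \cite{HV} analyzed the closed equation for the covariance asymptotically, and separated a locally controlled regime from a globally controlled one. The upper bound of Theorem \ref{thm:B} for $q=2$ agrees with their analysis. Fereday and Haynes \cite{FH} gave a heuristic theory of the tails of the strange eigenmode. Vanneste \cite{V} studied the rates of all moments for random shear flows, which do not stretch exponentially. Rigorous bounds limiting the almost sure decay rate, for other velocity fields, are given in \cite{HPRY}.

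\subsection{What remains open}
For $d\geq3$, and for non-reversible planar flows, we have only placed the plateau in $[\gamma_*,H(0)]$. The argument of Section \ref{sec:3} accounts for the cost of keeping one gradient direction unstretched, whereas $H(0)$ is the cost for all directions at once. We have also not shown that the plateau is attained at a finite order $q$. Finally, independence in time is used throughout, so velocity fields solving the stochastic Navier--Stokes equations are not covered.

\end{document}
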